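\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bD{{\mathbb D}}
\def\bP{{\mathbb P}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cS{{\mathcal S}}
\def\MA{\mathrm{MA}}
\def\PSH{\mathrm{PSH}}
\let\ep=\varepsilon
\let\vp=\varphi

\title[Symmetry and the zero mass conjecture]{The residual Monge-Amp\`ere mass of plurisubharmonic functions with a compact group of symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zero mass conjecture of Guedj and Rashkovskii is true for isolated singularities with circular symmetry, and false in general. We determine, in every dimension, all compact groups whose invariant plurisubharmonic functions satisfy it. This is done both for isolated singularities and for the whole domain of definition of the Monge-Amp\`ere operator, and the two answers differ. For circular symmetry we also prove an exact formula for the residual mass, which implies and improves the known upper bounds.
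\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a plurisubharmonic function near the origin of $\bC^n$, $n\geq 2$. We put $d^c:=\frac{i}{2\pi}(\bar\partial-\partial)$ and $\MA(u):=(dd^cu)^n$, so that $\MA(\log|z|)=\delta_0$. This measure was defined for bounded $u$ by Bedford and Taylor \cite{BT}, and its natural domain of definition was found by Cegrell \cite{Ce04} and B\l ocki \cite{Bl06}. Denote by $\cD$ the set of germs at the origin in this domain. It contains the set $\cI$ of germs with at most an isolated singularity, that is, locally bounded outside the origin.

For $u\in\cD$, write $\nu(u)$ for the Lelong number at the origin and
$$\tau(u):=\MA(u)(\{0\})$$
for the \emph{residual Monge-Amp\`ere mass}. One always has $\nu(u)^n\leq\tau(u)$. The \emph{zero mass conjecture} of Guedj and Rashkovskii \cite[Question 7]{DGZ} goes in the other direction.

\begin{conj}\label{conj}
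If $\nu(u)=0$, then $\tau(u)=0$.
\end{conj}

It was posed for $\cI$, and Wiklund \cite{Wi} asked it for $\cD$. Li and Xia \cite{LX} recently found a counterexample in $\cI$. On the other hand, several symmetries are known to make the statement true in $\cI$. Rashkovskii \cite{Ra} treated toric functions, and Wiklund \cite{Wi} treated functions in $\bC^2$ that are radial in one variable. For the circular symmetry $u(e^{i\theta}z)=u(z)$ in $\bC^2$, Li \cite{Li} proved
$$\tau(u)\leq 2\lambda(u)\nu(u)+\nu(u)^2,\qquad\text{where}\quad \lambda(u):=\lim_{t\to-\infty}\ \sup_{|z|=1}\partial_t^+u(e^tz)$$
is the maximal directional Lelong number. He, Li and Xu \cite{HLX} obtained an estimate of this kind in all dimensions. The best bound so far is due to Deng, Li, Liu, Wang and Zhou \cite{DLLWZ}: for circular $u\in\cI$,
\begin{equation}\label{known}
\tau(u)\leq\nu(u)\lambda(u)^{n-1}.
\end{equation}

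These results leave open which symmetries suffice, whether the singularity has to be isolated, and what the mass actually equals in the circular case. We answer these three questions.

Let $G$ be a closed subgroup of $U(n)$, with identity component $G^0$. By Cartan's linearization theorem, this covers every compact group acting holomorphically near a fixed point. We say that $G$ has the \emph{zero mass property} in $\cI$, or in $\cD$, if Conjecture \ref{conj} holds for all $G$-invariant germs of that class.

\begin{theorem}\label{main}
Let $G\subset U(n)$ be a closed subgroup.
\begin{enumerate}
\item If $G^0$ fixes no non-zero vector, then $G$ has the zero mass property in $\cD$, hence also in $\cI$.
\item Otherwise, take unitary coordinates $z=(z',z_n)\in W\times\bC$, $W=\bC^{n-1}$, such that $G^0$ fixes the last basis vector. Then
\begin{enumerate}
\item $G$ has the zero mass property in $\cI$ if and only if every $G^0$-invariant polynomial on $W$ is constant;
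\item $G$ has the zero mass property in $\cD$ if and only if every $G^0$-invariant rational function on $W$ is constant.
\end{enumerate}
\end{enumerate}
\end{theorem}

The following two special cases are immediate.

\begin{cor}
In $\bC^2$, a compact group has the zero mass property, in either class, if and only if it is infinite.
\end{cor}

\begin{cor}
Let $S^1$ act on $\bC^n$ with integer weights $a_1,\dots,a_n$. If no weight is zero, the zero mass property holds in $\cD$. If exactly one weight is zero and the others have the same sign, it holds in $\cI$, and it holds in $\cD$ exactly when $n=2$. In all other cases it fails in $\cI$.
\end{cor}

We return to circular symmetry. Let $B$ be the unit ball, $\cE(B)$ the Cegrell class, and $\omega$ the Fubini-Study form of volume one on $\bP^{n-1}$. For a circular $u\in\cE(B)$ and $s\geq0$, consider the Legendre transform
\begin{equation}\label{legendre}
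\hat u_s([z]):=\inf_{t<0}\{u(e^tz)-st\},\qquad |z|=1.
\end{equation}
It is $s\omega$-plurisubharmonic or identically $-\infty$. Let
$$V_u(s):=\int_{\bP^{n-1}}\langle(s\omega+dd^c\hat u_s)^{n-1}\rangle\in[0,s^{n-1}]$$
be its non-pluripolar mass, with $V_u(s):=0$ if $\hat u_s\equiv-\infty$.

\begin{theorem}\label{formula}
For every circular function $u\in\cE(B)$, we have
\begin{equation}\label{eq-formula}
\tau(u)=n\int_0^\infty\big(s^{n-1}-V_u(s)\big)\,ds.
\end{equation}
\end{theorem}

As a consequence (Corollary \ref{bound}), the number $\lambda(u)$ in (\ref{known}) can be replaced by the threshold $\lambda_*(u)\leq\lambda(u)$ beyond which $\hat u_s$ has full mass. The ratio $\lambda/\lambda_*$ can be arbitrarily large (Example \ref{example}).

Part (1) of Theorem \ref{main} is proved in Section \ref{s-moment}. A function in $\cD$ may have poles along whole orbits, and its derivatives in the directions of the action need not be bounded. In place of a bound, we use that these derivatives have a finite distribution with respect to the Monge-Amp\`ere measure. This allows us to truncate the function by a logarithm while losing little residual mass (Theorem \ref{truncation}). Section \ref{s-fixed} contains the positive half of part (2), and Section \ref{s-counter} the negative half. Our isolated counterexamples adapt the mechanism of Li and Xia. The non-isolated ones are obtained by placing such a singularity on an exceptional divisor and taking envelopes. Theorem \ref{formula} is proved in Section \ref{s-formula}.

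\section{Plurisubharmonic functions in the Cegrell class}

Let $B_r$ be the ball of radius $r$ about the origin, and $\bD$ the unit disk. Let $\PSH^-(\Omega)$ be the set of plurisubharmonic functions $u\leq0$ on $\Omega$, not identically $-\infty$. Recall that $\nu(u)=\liminf_{z\to0}u(z)/\log|z|$, and that this is also the Lelong number of the restriction of $u$ to almost every line through the origin.

\subsection{Known results}
For a bounded hyperconvex domain $\Omega$, the class $\cE_0(\Omega)$ consists of the bounded plurisubharmonic functions with boundary limit zero and finite total mass. The class $\cF(\Omega)\subset\PSH^-(\Omega)$ consists of the limits of decreasing sequences in $\cE_0(\Omega)$ with bounded total masses. A function of $\PSH^-(\Omega)$ lies in $\cE(\Omega)$ if it agrees on each relatively compact set with a function of $\cF(\Omega)$. This is a local condition \cite{Bl06}, and a germ is in $\cD$ if it lies in some $\cE(B_r)$ up to a constant. We use the following facts.

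\begin{enumerate}
\item[\textbf{(a)}] The classes $\cE$ and $\cF$ are convex cones, and each contains all majorants in $\PSH^-$ of its elements. If $u\leq v$ in $\cF$, then $\int\MA(v)\leq\int\MA(u)$. Only $0\in\cF$ has total mass zero. Every $u\in\cF$ is a decreasing limit of continuous functions in $\cE_0$ \cite{Ce04}.

\item[\textbf{(b)}] The operator $\MA$ is weakly continuous along monotone sequences converging almost everywhere in $\cE$ \cite{Ce04,Ce12}. It vanishes on any open set where the function is maximal \cite[Proposition 2.2]{Bl04}.

\item[\textbf{(c)}] For $u_k\in\cD$, the mass of $dd^cu_1\wedge\dots\wedge dd^cu_n$ at the origin is at most $\prod\tau(u_k)^{1/n}$. It does not decrease if $u_k$ is replaced by a germ $v_k\leq u_k+O(1)$ of $\cD$ \cite[Section 4]{ACCH}. In particular, $\tau^{1/n}$ is subadditive.

\item[\textbf{(d)}] Suppose that the largest plurisubharmonic minorant $w$ of a function $h$ is bounded. On an open set where $h$ is continuous, $\MA(w)$ is carried by $\{w=h\}$ \cite{BT}. If $h$ is continuous on $\overline B$ and $w$ has the same boundary limits, then $w$ is continuous \cite{Wa}. If $w\leq v$ are locally bounded and plurisubharmonic, then $\MA(w)\leq\MA(v)$ on $\{w=v\}$ (Demailly's inequality).

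\item[\textbf{(e)}] If $f(z,\xi)$ is plurisubharmonic on a pseudoconvex domain with connected fibers over $z$, and both $f$ and the domain are independent of $\mathrm{Im}\,\xi$, then $\inf_\xi f$ is plurisubharmonic or identically $-\infty$ \cite{Ki}.

\item[\textbf{(f)}] If $u\in\cF(\Omega)$ has total mass $\gamma^n$, there is a plurisubharmonic function $F\not\equiv-\infty$ on $\bC^n$ with $F\leq u$ on $\Omega$ and $F\leq\gamma\log^+|z|+O(1)$ \cite[Section 5]{CKZ}.
\end{enumerate}

After a dilation and the subtraction of a constant, an invariant germ in $\cD$ is represented by an invariant $u\in\cE(B_2)$. It is also represented by an invariant function in $\cF(B)$, namely the largest element of $\PSH^-(B)$ that is at most $u$ on $B_{1/2}$.

\subsection{The residual mass}
For $u\in\cE(B)$ and $a\in\PSH^-(B)$, put
$$\|a\|_u:=\tau(\max\{u,a\})^{1/n}.$$
Thus $\|u\|_u^n=\tau(u)$. Items (ii) and (iv) below are essentially due to Wiklund \cite{Wi}.

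\begin{lemma}\label{norm}
Let $u\in\cE(B)$ and $a_j,b\in\PSH^-(B)$.
\begin{enumerate}
\item[(i)] If $a_1+\dots+a_k\leq b+O(1)$ near the origin, then $\|b\|_u\leq\sum_j\|a_j\|_u$.
\item[(ii)] If $a_j$ increases to $0$ almost everywhere, then $\|a_j\|_u\to0$.
\item[(iii)] If $v\in\PSH^-(\bD)$ and $\nu(v)=0$, then $\|v(z_n)\|_u=0$.
\item[(iv)] If $\nu(u)=0$, then $\|N\log|z|\|_u=0$ for all $N>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the functions are non-positive, so $\sum_j\max\{u,a_j\}\leq\max\{u,\sum_ja_j\}$, and (i) follows from (c). In (ii), $\MA(\max\{u,a_j\})\to0$ weakly by (b).

In (iii), the measure $dd^cv$ has no atom at the origin. Hence the functions
$$v_\delta(y):=\int_{|\eta|<\delta}\log\frac{|y-\eta|}{2}\,dd^cv(\eta)$$
increase to $0$ on $\bD\setminus\{0\}$ as $\delta\downarrow0$. Since $v-v_\delta$ is harmonic near the origin, (i) and (ii) apply.

For (iv), put $w=\max\{u,N\log|z|\}$ and replace $n-1$ factors of $\MA(w)$ by $N\,dd^c\log|z|$. By (c), $\tau(w)\leq N^{n-1}\nu(w)=0$.
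\end{proof}

If $u$ is a $G^0$-invariant counterexample to Conjecture \ref{conj}, the sum of the $u\circ g$ over the finitely many cosets of $G^0$ is a $G$-invariant counterexample in the same class, by (c). \emph{We therefore assume from now on that $G$ is connected}, and denote its Lie algebra by $\mathfrak g$.

\section{The moment map}\label{s-moment}

Fix a Hermitian matrix $A\in i\mathfrak g$, and let $T\subset G$ be the closure of $\{e^{i\theta A}:\theta\in\bR\}$. If $v$ is $T$-invariant and plurisubharmonic on $B$, then $v(e^{\xi A}z)$ is subharmonic in $\xi$ and independent of $\mathrm{Im}\,\xi$. So $t\mapsto v(e^{tA}z)$ is convex or identically $-\infty$ on the interval $\{t\in\bR:|e^{tA}z|<1\}$. We write
$$\mu_v(z):=\frac{d}{dt}\Big|_{t=0}v(e^{tA}z)$$
whenever the derivative exists.

\subsection{The distribution of the moment map}
Let $\cS$ be the set of $T$-invariant functions in $\cE_0(B)\cap C^\infty(B)$. For $v\in\cS$, define a finite measure on $\bR$ by
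$$m_v:=(\mu_v)_*\MA(v).$$
This is the Duistermaat-Heckman measure \cite{DH}. On a compact manifold it does not depend on the potential; see \cite{BWN} for the use of this fact in pluripotential theory. On the ball we have a monotonicity property instead.

\begin{lemma}\label{stokes}
If $v,w\in\cS$ agree near $\partial B$, then $m_v=m_w$.
\end{lemma}

\begin{proof}
Let $X$ be the vector field generating $e^{2\pi i\theta A}$, and put $\mu=\mu_v$, $\alpha=dd^cv$. Then $\iota_Xd^cv=\mu$, and Cartan's formula gives $\iota_X\alpha=-d\mu$. The form $d^cv\wedge\alpha^n$ vanishes for degree reasons. Contracting it with $X$, we get
$$\mu\,\alpha^n=n\,d\mu\wedge d^cv\wedge\alpha^{n-1}.$$
Given $\Phi\in C_c^\infty(\bR)$, the smooth function $H(x):=n\int_0^1\Phi(rx)r^{n-1}dr$ solves $H+xH'/n=\Phi$. Therefore
$$\Phi(\mu)\,\alpha^n=d\big(H(\mu)\,d^cv\wedge\alpha^{n-1}\big).$$
Stokes' theorem on $B_r$, with $r$ close to $1$, gives $\int\Phi\,dm_v=\int\Phi\,dm_w$.
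\end{proof}

\begin{lemma}\label{compare}
Let $v\in\cS$, and let $w$ be a continuous $T$-invariant plurisubharmonic function with $v\leq w\leq0$. Let $K\subset B$ be compact and $I\subset\bR$ open. If $\mu_w$ exists and lies in $I$ at each point of $K$, then
$$\MA(w)(K)\leq m_v(I).$$
In particular, $m_w\leq m_v$ if $w\in\cS$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose $r<r'<1$ with $v>-\delta$ outside $B_r$. Convolution with a radial kernel gives a smooth invariant plurisubharmonic $w'$ on $B_{r'}$ with $w\leq w'\leq w+\delta$. Let $w_\delta$ be a regularized maximum of $v$ and $w'-3\delta$, which exceeds the maximum by at most $\delta$ and equals it when the two entries differ by at least $\delta$. Then $w_\delta=v$ on $B_{r'}\setminus B_r$, and we extend it by $v$. Thus $w_\delta\in\cS$ and $|w_\delta-w|\leq3\delta$, and $m_{w_\delta}=m_v$ by Lemma \ref{stokes}.

For $z\in K$, pick $t>0$ such that the closed segment between the two quotients $(w(e^{\pm tA}z)-w(z))/(\pm t)$ lies in $I$. For small $\delta$, the same holds for $w_\delta$ on a fixed neighborhood of $z$. By convexity, $\mu_{w_\delta}$ lies between the two quotients of $w_\delta$. Hence $K$ has an open neighborhood $O$ on which $\mu_{w_\delta}\in I$ for all small $\delta$, and
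$$\MA(w)(K)\leq\liminf_{\delta\to0}\MA(w_\delta)(O)\leq m_v(I).$$
The last assertion follows from the regularity of the measures.
\end{proof}

\subsection{Truncation}

\begin{prop}\label{key}
Let $u\in\cF(B)$ be $T$-invariant. Let $\ell\neq0$ be a linear form with $|\ell|\leq1/2$ on $B$ and $\ell\circ A=a\ell$, $a\neq0$. Then there are $w_N\in\cF(B)$ such that
$$w_N+N\log|\ell|\leq u,\qquad\lim_{N\to\infty}\int_B\MA(w_N)=0.$$
\end{prop}

\begin{proof}
Put $\rho=|z|^2-1$, and take continuous $b_j\in\cE_0(B)$ decreasing to $u$. The functions $b_j+(1-2^{-j})\rho$, $j\geq1$, are strictly plurisubharmonic and decrease strictly with $j$. By Richberg's theorem \cite{Ri}, there is a smooth plurisubharmonic function between any two consecutive ones. Averaging over $T$, we obtain $u_j\in\cS$ decreasing to $u+\rho\in\cF(B)$.

By Lemma \ref{compare} the measures $m_{u_j}$ increase, and by (a) their masses are bounded. So they increase to a finite measure $m$.

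Fix $N>0$ and put $I_N:=\{x\in\bR:|x|>N|a|/3\}$. The function
$$h_j:=\min\{u_j-N\log|\ell|,\,0\}$$
is invariant and continuous, with compact support in $B\setminus\{\ell=0\}$. Let $w=w_{N,j}$ be its largest plurisubharmonic minorant. It is invariant and $u_j\leq w\leq0$, so it lies in $\cE_0(B)$ and is continuous by (d). We claim that
\begin{equation}\label{tail}
\int_B\MA(w)\leq2m(I_N).
\end{equation}

We may assume $w\not\equiv0$, so that $w<0$. Then $\MA(w)$ is carried by the compact set $K:=\{z\in B:w=h_j\}$. Near $K$ we have $h_j=u_j-N\log|\ell|$, and $\log|\ell|$ is pluriharmonic. Hence $\MA(w)\leq\MA(u_j)$ on $K$ by (d).

For $z\in K$, the convex function $w(e^{tA}z)$ is touched from above at $t=0$ by the smooth function $h_j(e^{tA}z)$. It is therefore differentiable there, and
$$\mu_w=\mu_{u_j}-Na\quad\text{on }K.$$
On the compact set $K':=K\cap\{\mu_{u_j}\notin I_N\}$ this forces $\mu_w\in I_N$. Lemma \ref{compare} gives $\MA(w)(K')\leq m_{u_j}(I_N)$. Also
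$$\MA(w)(K\setminus K')\leq\MA(u_j)(K\setminus K')\leq m_{u_j}(I_N).$$
This proves (\ref{tail}).

As $j\to\infty$, the $w_{N,j}$ decrease to a function $w_N\in\cF(B)$ of mass at most $2m(I_N)$, with $w_N+N\log|\ell|\leq u+\rho\leq u$. Since $m$ is finite, $m(I_N)\to0$.
\end{proof}

\begin{theorem}\label{truncation}
Suppose that $G$ is connected and non-trivial. Let $P$ be the orthogonal projection whose kernel is the space of $G$-fixed vectors. For every $G$-invariant $u\in\cD$, we have
$$\tau(u)=\lim_{N\to\infty}\tau\big(\max\{u,N\log|Pz|\}\big).$$
\end{theorem}

\begin{proof}
We may take $u\in\cF(B)$. The image of $P$ is the sum of the images of the matrices $A\in i\mathfrak g$. So it has a basis $e_1,\dots,e_d$ in which each $e_k$ has length $1/2$ and is an eigenvector, with non-zero eigenvalue, of some $A_k\in i\mathfrak g$. Apply Proposition \ref{key} to $A_k$ and $\ell_k=\langle\cdot,e_k\rangle$, and call the resulting functions $w_N^k$. They are non-positive, so
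$$u\geq\sum_kw_N^k+N\max_k\log|\ell_k|\geq\sum_kw_N^k+N\log|Pz|-O(1).$$
By Lemma \ref{norm}(i) and (c),
$$\|N\log|Pz|\|_u\leq\tau(u)^{1/n}\leq\|N\log|Pz|\|_u+\sum_k\tau(w_N^k)^{1/n},$$
and the last sum tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Here $P$ is the identity, and we combine Theorem \ref{truncation} with Lemma \ref{norm}(iv).
\end{proof}

\section{Groups with a fixed vector}\label{s-fixed}

In this section and the next, $\bC^n=W\times\bC$ and $G\subset U(W)$ acts on the first factor.

\subsection{No invariant polynomials}

\begin{prop}\label{pos-pol}
If every $G$-invariant polynomial on $W$ is constant, then $G$ has the zero mass property in $\cI$.
\end{prop}

\begin{proof}
Let $u\in\cE(B_2)$ be invariant and locally bounded outside the origin, with $\nu(u)=0$. For a polynomial $f$ on $\bC^n$, the average $\int_Gf(gz',z_n)\,dg$ does not depend on $z'$, so it equals $f(0,z_n)$. Hence $(0,z_n)$ lies in the polynomial hull of the orbit of $(z',z_n)$. In a ball, polynomial and plurisubharmonic hulls agree \cite[Theorem 4.3.4]{Ho}. It follows that
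$$u(z',z_n)\geq u(0,z_n).$$
The right side is not identically $-\infty$. We can thus write it as $c\log|z_n|+v(z_n)$, where $c\geq0$, $v\in\PSH^-(\bD)$ and $\nu(v)=0$. For $N>c$ we get
$$N\log|z|+v(z_n)\leq\max\{u,N\log|z'|\}+O(1).$$
Items (i), (iii) and (iv) of Lemma \ref{norm} give $\tau(\max\{u,N\log|z'|\})=0$. There is no non-zero invariant linear form on $W$, so $Pz=(z',0)$ in Theorem \ref{truncation}. That theorem gives $\tau(u)=0$.
\end{proof}

\subsection{No invariant rational functions}
Assume now that every invariant rational function on $W$ is constant. The complexification $G^\bC=G\exp(i\mathfrak g)$ is an algebraic subgroup of $GL(W)$. By Rosenlicht's theorem \cite{Ro}, rational invariants separate its general orbits, so it has a Zariski open orbit $O$. This orbit is unique, hence stable under dilations. Choose a homogeneous polynomial $\Delta\neq0$ vanishing on $W\setminus O$, scaled so that $L:=-\log|\Delta|\geq1$ on the closed unit ball.

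\begin{lemma}\label{distance}
There is a constant $C$ with the following property. For all $x,y$ in the unit ball of $W$ with $\Delta(x)\Delta(y)\neq0$, there are $k\in G$ and $A\in i\mathfrak g$ such that
$$x=ke^Ay,\qquad\|A\|\leq C(L(x)+L(y)).$$
\end{lemma}

\begin{proof}
Put $|g|:=\max\{\|g\|,\|g^{-1}\|\}$, so that $|ke^A|=e^{\|A\|}$. Fix $x_*\in O$, and for large $R$ set
$$\kappa(R):=\sup_{|x|\leq1,\ |\Delta(x)|\geq1/R}\ \inf\{|g|:g\in G^\bC,\ gx_*=x\}.$$
This is finite, since the orbit map is open and $x$ ranges over a compact subset of $O$. The function $\kappa$ is non-decreasing and semi-algebraic, so it grows at most polynomially \cite[Section 2.6]{BCR}. Thus $x=g_xx_*$ with $\log|g_x|\leq CL(x)$, and likewise for $y$. Take the polar decomposition of $g_xg_y^{-1}$.
\end{proof}

\begin{prop}\label{pos-rat}
If every $G$-invariant rational function on $W$ is constant, then $G$ has the zero mass property in $\cD$.
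\end{prop}

\begin{proof}
Let $u\in\cE(B_2)$ be invariant with $\nu(u)=0$. Choose a line $\bC\cdot(y_0,b)$ on which $u$ has Lelong number zero, with $|y_0|=1$, $\Delta(y_0)\neq0$ and $b\neq0$. For $t<0$, $z_n\in\bD$ and $\ep>0$, put
$$M(t,z_n):=\max_{|\xi|=e^t}u(\xi y_0,z_n),\qquad v_\ep(z_n):=\inf_{t<0}\{M(t,z_n)-\ep t\}-\ep.$$
Then $v_\ep\leq-\ep$, and by (e) it is subharmonic or identically $-\infty$.

There are $\xi_j\to0$ with $u(\xi_jy_0,\xi_jb)=o(t_j)$, where $t_j=\log|\xi_j|$. The function $M_j:=M(\cdot,\xi_jb)$ is convex, non-decreasing and non-positive, and $M_j(t_j)=o(t_j)$. For $t\geq t_j$ we have $M_j(t)-\ep t\geq M_j(t_j)$. For $t\leq t_j$ and $j$ large, convexity gives $M_j(t)\geq(t/t_j)M_j(t_j)\geq\ep t$. Hence $v_\ep(\xi_jb)\geq M_j(t_j)-\ep$. This shows that $v_\ep\not\equiv-\infty$ and $\nu(v_\ep)=0$.

We claim that, with $C'$ independent of $\ep$,
\begin{equation}\label{lower}
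u(x,z_n)\geq C'\big(v_\ep(z_n)+\ep\log|\Delta(x)|\big)\quad\text{on }B.
\end{equation}
We may assume that the right side is finite. Put $t:=v_\ep(z_n)/\ep\leq-1$, and choose $y=\xi y_0$ with $|\xi|=e^t$ realizing $M(t,z_n)$. Then
$$u(y,z_n)\geq v_\ep(z_n)+\ep t=2\ep t,\qquad L(y)\leq(L(y_0)+\deg\Delta)\,|t|.$$
Write $x=ke^Ay$ as in Lemma \ref{distance}. The function $f(r):=u(e^{rA}y,z_n)$ is convex and non-positive for $-|t|/\|A\|<r\leq1$. Therefore
$$u(x,z_n)=f(1)\geq\Big(1+\frac{\|A\|}{|t|}\Big)f(0)\geq2\ep t-2\ep\|A\|.$$
The bound on $\|A\|$ and the identity $\ep t=v_\ep(z_n)$ now give (\ref{lower}).

By Lemma \ref{norm}(i) and (iii), $\tau(u)^{1/n}\leq\|C'\ep\log|\Delta|\|_u$. By Lemma \ref{norm}(ii), this tends to zero with $\ep$.
\end{proof}

\section{The counterexamples}\label{s-counter}

\subsection{A model singularity}
The idea of Li and Xia \cite{LX} is to alternate squaring with a very small linear perturbation. This keeps the mass and halves the Lelong number. We need a variant in which one coordinate is left unchanged. On $\bC^2$, put $d_j=2^j$ and
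$$f_0:=y,\qquad f_{j+1}:=f_j^2-\ep_jx,\qquad v_j:=\max\{\log|x|,\ d_j^{-1}\log|f_j|\},$$
with $\ep_j>0$ to be chosen. The polynomial $f_j$ is monic of degree $d_j$ in $y$. For $j\geq1$ it has the form
\begin{equation}\label{fj}
f_j=y^{d_j}-x\,c_j(x,y),\qquad c_j(0,0)=\ep_{j-1}\neq0.
\end{equation}

We choose the $\ep_j$ together with numbers $0=R_0<R_1<\cdots$. Suppose that $j\geq1$ and that $f_j$ is known. The compact sets $\{v_j\leq-R\}$ shrink to the origin as $R\to\infty$. By (\ref{fj}), we can take $R_j>R_{j-1}+1$ so large that $\{v_j\leq-R_j\}\subset B_{1/j}$ and
\begin{gather}
v_j(e^{-R_j},0)\geq-2R_j/d_j,\label{witness}\\
\log|y|\geq-2R_j/d_j\quad\text{on }\Gamma_j:=\{|x|=e^{-R_j},\ |f_j|=e^{-d_jR_j}\}.\label{shilov}
\end{gather}
Next, for $j\geq0$, we have $e^{v_{j+1}}\to e^{v_j}$ locally uniformly as $\ep_j\to0$. Take $\ep_j$ so small that
$$|e^{v_{j+1}}-e^{v_j}|\leq2^{-j-1}\ \text{ on }B_{j+2},\qquad|v_{j+1}-v_j|\leq2^{-j-1}\ \text{ on }B_{j+2}\setminus B_{e^{-R_j}}.$$
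Then $e^{v_j}\to e^v$ locally uniformly, where $v$ is plurisubharmonic on $\bC^2$ and $e^v$ is continuous and vanishes only at the origin. Moreover,
\begin{equation}\label{close}
|v-v_j|\leq1\quad\text{on }B_{j+2}\setminus B_{e^{-R_j}}.
\end{equation}

\subsection{Isolated singularities}

\begin{prop}\label{neg-pol}
If $W$ carries a non-constant $G$-invariant polynomial, then there is a $G$-invariant $u\in\cI$ with $\nu(u)=0$ and $\tau(u)=1$.
\end{prop}

\begin{proof}
Take a non-constant homogeneous invariant $p$, scaled so that $|p(z')|\leq|z'|$ on the unit ball. On $B$, define
$$u:=\max\{\log|z'|,\ v(p(z'),z_n)\},$$
and define $u_j$ in the same way from $v_j$. Then $u$ is invariant and continuous outside the origin, where $u_j\to u$ locally uniformly.

The function $u_j$ is the pull-back of $\max\{\log|z'|,d_j^{-1}\log|w|\}$, whose Monge-Amp\`ere measure is $d_j^{-1}\delta_0$, under the map $z\mapsto(z',f_j(p(z'),z_n))$. This map is proper of degree $d_j$, and its zero fiber is $\{0\}$. So $\MA(u_j)=\delta_0$. For each test function $\chi$ equal to $1$ near the origin,
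$$\int\chi\,\MA(u)=\int u\,dd^c\chi\wedge(dd^cu)^{n-1}=\lim_j\int u_j\,dd^c\chi\wedge(dd^cu_j)^{n-1}=1.$$
Hence $\tau(u)=1$.

On a fixed line, choose $z_j'$ with $p(z_j')=e^{-R_j}$. Then $\log|z_j'|=-R_j/\deg p+O(1)$, while $u(z_j',0)\geq-2R_j/d_j-1$ by (\ref{witness}) and (\ref{close}). Thus $\nu(u)=0$.
\end{proof}

\subsection{The general case}
Two lemmas are needed. The first says that the model singularity cannot be removed by a multiple of $\log|y|$. Put $\Psi(t,x,y):=\max\{\log|t|,v(x,y)\}$ on $\bC^3$.

\begin{lemma}\label{rigid}
For each $\delta>0$ there is $c>0$ with the following property. Let $\psi\leq0$ be plurisubharmonic near $\overline B_\delta\subset\bC^3$. If
$$\psi+N\log|y|\leq\Psi+C$$
on some neighborhood of the origin, for some $N,C>0$, then $\psi\leq\frac12(\Psi+c)$ on $B_\delta\setminus\{0\}$.
\end{lemma}

\begin{proof}
Put $\Psi_j:=\max\{\log|t|,v_j\}$, and choose $c>0$ with $\Psi_j\geq-c$ on $\partial B_\delta$ for all $j$. The sets $K_j:=\{\Psi_j\leq-R_j\}$ shrink to the origin. Each is the preimage of a closed polydisk under the proper map $(t,x,f_j)$, and the preimage of the distinguished boundary is $\{|t|=e^{-R_j}\}\times\Gamma_j$. On the latter set, (\ref{shilov}) and (\ref{close}) give, for large $j$,
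$$\psi\leq-R_j+1+C+2NR_j/d_j\leq-R_j/2.$$
The maximum of $\psi$ over the fibers of the map is plurisubharmonic near the closed polydisk. Hence $\psi\leq-R_j/2$ on all of $K_j$.

It follows that $\psi\leq\frac12(\Psi_j+c)$ on the boundary of $B_\delta\setminus K_j$. As in the previous proof, $\MA(\Psi_j)=0$ outside the origin, so the inequality holds throughout $B_\delta\setminus K_j$. Let $j\to\infty$.
\end{proof}

The second lemma says that, for a function in $\cF$, such a multiple can absorb almost all of the Lelong number.

\begin{lemma}\label{absorb}
Let $u\in\cF(B)$ and $\ep>0$. There are $\vp\in\PSH^-(B)$ and $c\geq0$ such that $\vp+c\log|z_n|\leq u$ and $\nu(\vp)\leq\ep$.
\end{lemma}

\begin{proof}
Let $m$ be the total mass of $u$. Choose an integer $k\geq1$ with $m/k\leq\ep^n$, and put $\Pi(z):=(z_1^k,\dots,z_{n-1}^k,z_n)$. The domain $\Pi^{-1}(B)$ is hyperconvex, and $u\circ\Pi\in\cF(\Pi^{-1}(B))$ has mass $k^{n-1}m\leq(k\ep)^n$. Let $F$ be given by (f), and put $\tilde u(z):=\max_{\Pi(w)=z}F(w)$. This function is plurisubharmonic on $\bC^n$, and
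$$\tilde u\leq u\ \text{ on }B,\qquad\tilde u\leq\ep\log^+|z'|+O(1)\ \text{ for }|z_n|\leq1.$$

The function $M(s,t):=\max\{\tilde u:|z'|\leq e^s,\ |z_n|=e^t\}$ is finite, convex and non-decreasing in each variable. By the growth condition, its slope in $s$ is at most $\ep$ when $t\leq0$. Let $c:=\lim_{t\to-\infty}M(0,t)/t$. Then $M(0,t)\leq M(0,0)+ct$ for $t\leq0$. So
$$\vp:=\tilde u-c\log|z_n|-|M(0,0)|$$
extends across $\{z_n=0\}$ to an element of $\PSH^-(B)$, and $\vp+c\log|z_n|\leq u$. Finally, as $t\to-\infty$,
$$\max_{|z'|\leq e^t,\,|z_n|=e^t}\vp\ \geq\ M(0,t)+\ep t-ct-O(1)=(\ep+o(1))\,t.$$
Hence $\nu(\vp)\leq\ep$.
\end{proof}

\begin{prop}\label{neg-rat}
If $W$ carries a non-constant $G$-invariant rational function, then there is a $G$-invariant $u\in\cD$ with $\nu(u)=0$ and $\tau(u)>0$.
\end{prop}

\begin{proof}
By Proposition \ref{neg-pol}, we may assume that all invariant polynomials on $W$ are constant. Let $\zeta=p/q$ be a non-constant invariant, with $p,q$ coprime. By unique factorization, each $g\in G$ multiplies $p$ and $q$ by the same constant. If $p(0)$ or $q(0)$ were non-zero, this constant would be $1$, and $p,q$ would be invariant. Therefore $p(0)=q(0)=0$, and $\dim W\geq2$.

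\smallskip
\textbf{Step 1: coordinates on a blow-up.}
By Hironaka's theorem, there is a proper birational morphism $\pi:Y\to W$, with $Y$ smooth, such that $\pi^{-1}(0)$ is a divisor and $\zeta\circ\pi$ is a morphism to $\bP^1$. For each $c\in\bC$, the polynomial $p-cq$ vanishes at $0$ and is coprime to $q$. So $\zeta$ takes the value $c$ at points of $\{q\neq0\}$ arbitrarily close to $0$. By properness, $\zeta\circ\pi$ takes every value on $\pi^{-1}(0)$. It is thus non-constant on some component $E$ of this divisor.

At a general point of $E$, take local coordinates $(t,x,\eta)\in\bC\times\bC\times\bC^{n-3}$ centered there, with $E=\{t=0\}$ and $x=\zeta\circ\pi-\zeta_0$. Replacing $p$ by $p-\zeta_0q$, we have
\begin{equation}\label{chart}
\zeta\circ\pi=x,\qquad|\pi(t,x,\eta)|\leq C|t|.
\end{equation}

\smallskip
\textbf{Step 2: an obstacle with a minorant in $\cF(B)$.}
Choose $C_1>\max_{\partial B_{1/2}}v$, and then $\gamma>0$ with $-\gamma\log2<v-C_1$ on $\partial B_{1/4}$. Define $\tilde v$ as $v-C_1$ on $B_{1/4}$, as $\gamma\log(2|(x,y)|)$ outside $B_{1/2}$, and as the maximum of the two in between. It is plurisubharmonic on $\bC^2$. On $D:=\{z\in\bC^n:q(z')\neq0\}$, put
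$$U(z):=\max\{\log(2|z'|),\ \tilde v(\zeta(z'),z_n)\},\qquad U_j:=\max\{U,-j\}.$$
These functions are invariant, continuous and plurisubharmonic on $D$, and non-negative where $|z|\geq3/4$.

The function $F_j:=U_j+\gamma\log|q|$ is at most $\gamma'\log^+|z|+O(1)$, with $\gamma'$ independent of $j$. It therefore extends plurisubharmonically to $\bC^n$. The function $\max\{F_j,\gamma'\log^+|z|-k\}$ has total mass $(\gamma')^n$, and for large $k$ it equals $F_j$ on any given relatively compact subset of $D$. Hence
\begin{equation}\label{finite}
\int_D\MA(U_j)\leq(\gamma')^n.
\end{equation}

Let $w_j$ be the largest function in $\PSH^-(B)$ with $w_j\leq U_j$ on $B\cap D$. Since $w_j\geq3j(|z|^2-1)$, it is bounded and tends to zero at $\partial B$. In particular, $\MA(w_j)$ does not charge $\{q=0\}$. Either $w_j\equiv0$ or $w_j<0$, and (d) gives $\MA(w_j)\leq\MA(U_j)$ on $B\cap D$. By (\ref{finite}), the $w_j$ decrease to a function $w\in\cF(B)$, and $w\leq U$ on $B\cap D$.

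\smallskip
\textbf{Step 3: removing the Lelong number.}
For $N\geq2$, let $u_N$ be the largest function in $\PSH^-(B)$ such that
$$u_N+N\log|z_n|\leq U\quad\text{on }B_{1/N}\cap D.$$
It is invariant, and $w\leq u_N\leq u_{N+1}$. By its extremality, it is maximal on $B\setminus\overline B_{1/N}$. Let $u$ be the upper semicontinuous regularization of $\lim_Nu_N$. By (a) and (b), $u$ is an invariant function in $\cF(B)$ and $\MA(u)=\tau(u)\delta_0$.

Given $\ep>0$, apply Lemma \ref{absorb} to $w$. For $N\geq c$ we get $\vp\leq u_N\leq u$, so $\nu(u)\leq\ep$. Thus $\nu(u)=0$.

\smallskip
\textbf{Step 4: the mass is positive.}
Fix $\delta>0$ so small that $(\pi(t,x,\eta),y)$ is defined and lies in $B$ whenever $|(t,x,y)|<2\delta$ and $|\eta|<\delta$. By (\ref{chart}), there is $C_2$ such that
$$u_N(\pi(t,x,\eta),y)+N\log|y|\leq\Psi(t,x,y)+C_2$$
for $|\eta|<\delta$ and $(t,x,y)$ in a neighborhood of $0$ that depends on $N$. Indeed, this holds where $q\circ\pi\neq0$, and then everywhere because both sides are plurisubharmonic. Lemma \ref{rigid}, applied for each fixed $\eta$, yields
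$$u_N(\pi(t,x,\eta),y)\leq\tfrac12(\Psi(t,x,y)+c),\qquad0<|(t,x,y)|<\delta,$$
with $c$ independent of $N$ and $\eta$. Since $\Psi\to-\infty$ at the origin and $\pi$ is birational, there is a non-empty open subset of $B$ on which $u_N\leq-1$ for all $N$. So $u\not\equiv0$, and (a) gives $\tau(u)=\int_B\MA(u)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Part (a) consists of Propositions \ref{pos-pol} and \ref{neg-pol}. Part (b) consists of Propositions \ref{pos-rat} and \ref{neg-rat}.
\end{proof}

\section{The mass formula}\label{s-formula}

Let $u\in\cE(B)$ be circular, and write $\nu=\nu(u)$, $V=V_u$. The transform (\ref{legendre}) goes back to Kiselman \cite{Ki}. Its use below is modeled on the test curves of Ross and Witt Nystr\"om \cite{RWN}. The link between residual masses and pluripolar masses on $\bP^{n-1}$ appears in the example of Chi Li \cite{CLi}.

\subsection{The Legendre transform}
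By (e), the function
$$h_s(z):=\hat u_s([z])+s\log|z|=\inf_{t<-\log|z|}\{u(e^tz)-st\}$$
is plurisubharmonic on $\bC^n$ or identically $-\infty$, and $h_s\leq u$ on $B$. The functions $\hat u_s$ are non-positive, and they are non-decreasing and concave in $s$. We have $\hat u_s\equiv-\infty$ for $s<\nu$, because $u\leq\nu\log|z|$. For $s>\nu$, $\hat u_s$ is finite at a general point, and we put $T_s:=s\omega+dd^c\hat u_s$.

Non-pluripolar products are multilinear and local in the plurifine topology \cite{BEGZ}. We use two theorems of Darvas, Di Nezza and Lu on closed positive $(1,1)$-currents $S_k$ on $\bP^{n-1}$. First, $\int\langle S_1\wedge\dots\wedge S_{n-1}\rangle$ does not decrease when a factor is replaced by a less singular current in the same class \cite{DDL18}. Second, it is at least $\prod_k(\int\langle S_k^{n-1}\rangle)^{1/(n-1)}$ \cite{DDL21}.

For $\nu<s<s'$, the current $T_{s'}$ is less singular than $T_s+(s'-s)\omega$. The first theorem gives
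\begin{equation}\label{mixed}
V(s)\leq\int\langle T_s^l\wedge T_{s'}^{n-1-l}\rangle\leq V(s'),\qquad0\leq l\leq n-1.
\end{equation}

\begin{lemma}\label{two}
Let $0<a<b$, and let $S=a\omega+dd^c\phi$ and $T=b\omega+dd^c\psi$ be positive currents on $\bP^{n-1}$. Put $f=\phi([z])+a\log|z|$ and $g=\psi([z])+b\log|z|$. Then
$$\int_{\bC^n\setminus\{0\}}\langle(dd^c\max\{f,g\})^n\rangle=(b-a)\sum_{l=0}^{n-1}\int_{\bP^{n-1}}\langle S^l\wedge T^{n-1-l}\rangle.$$
\end{lemma}

\begin{proof}
We show that the measure on the left pushes forward to the one on the right. Assume first that $\phi,\psi$ are smooth. Let $\chi$ be smooth and convex, and equal to $\max\{x,0\}$ outside a small interval. The forms $dd^cf$ and $dd^cg$ are the pull-backs of $S$ and $T$. So, with $x=g-f$,
$$\big(dd^c(f+\chi(x))\big)^n=n\chi''(x)\,dx\wedge d^cx\wedge\big((1-\chi'(x))S+\chi'(x)T\big)^{n-1}.$$
On each fiber, $d^cx=(b-a)\,d\theta/2\pi$. Integration along the fibers gives
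$$n(b-a)\int_0^1((1-y)S+yT)^{n-1}dy=(b-a)\sum_lS^l\wedge T^{n-1-l}.$$
Now let $\chi$ tend uniformly to $\max\{x,0\}$.

The case of bounded $\phi,\psi$ follows by decreasing smooth approximation, since all the measures are then supported in a fixed compact subset of $\bC^n\setminus\{0\}$. In general, apply the bounded case to $\max\{\phi,-j\}$ and $\max\{\psi,-j\}$, restrict to $\{\phi>-j,\ \psi>-j\}$, and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
\textbf{Step 1.} Assume that $u\geq N\log|z|$ on $B$. Then $\hat u_s=0$ for $s\geq N$. All slopes of the convex functions $t\mapsto u(e^tz)$ lie in $[\nu,N]$. Taking supporting lines, we see that $u=\max_{\nu\leq s\leq N}h_s$ on $B\setminus\{0\}$.

For an integer $k\geq2$, put $\delta:=(N+1-\nu)/k$, $s_i:=\nu+i\delta$, and
$$H_i:=h_{s_i}-i^2,\qquad H:=\max_{1\leq i\leq k}H_i.$$
If $s_{i-1}\leq s\leq s_i$, then $h_s+\delta\log|z|\leq h_{s_i}$ on $B$. Hence $u+\delta\log|z|-k^2\leq H\leq u$ on $B$, and (c) shows that $\tau(H)\to\tau(u)$ as $k\to\infty$.

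The function $H$ is locally bounded outside the origin, and it equals $(N+1)\log|z|-k^2$ near infinity. Its total mass on $\bC^n$ is therefore $(N+1)^n$. We compute the part outside the origin.

Off the pluripolar set $Z:=\{h_{s_1}=-\infty\}$, the sequence $i\mapsto H_i(z)$ is finite and strictly concave. Its maximum is attained at one index or at two consecutive ones. So the plurifine open sets
$$O_i:=\{z\notin Z:\ \max\{H_i,H_{i+1}\}>H_l\ \text{ for all }l\neq i,i+1\},\qquad1\leq i<k,$$
cover $\bC^n\setminus Z$. On $O_i$, the measure $\MA(H)$ equals $\sigma_i:=\langle(dd^c\max\{H_i,H_{i+1}\})^n\rangle$.

Locally outside the origin, $H_i$ is the sum of a pluriharmonic function and a function of $n-1$ variables. Thus $\langle(dd^cH_i)^n\rangle=0$, and $\sigma_i$ is carried by $\{H_i=H_{i+1}\}\setminus Z$. By strict concavity, this set lies in $O_i$, and these sets are disjoint for different $i$. Hence $\MA(H)=\sum_i\sigma_i$ on $\bC^n\setminus\{0\}$.

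Lemma \ref{two} and (\ref{mixed}) now give
$$n\delta\sum_{i=1}^{k-1}V(s_i)\leq(N+1)^n-\tau(H)\leq n\delta\sum_{i=2}^kV(s_i).$$
Since $V$ is monotone, letting $k\to\infty$ yields $\tau(u)=(N+1)^n-n\int_\nu^{N+1}V(s)\,ds$. This is (\ref{eq-formula}).

\smallskip
\textbf{Step 2.} In general, put $u^N:=\max\{u,N\log|z|\}$. We claim that
\begin{equation}\label{squeeze}
\hat u_s\leq\hat u^N_s\leq(1-s/N)\,\hat u_s,\qquad0<s<N.
\end{equation}
The first inequality is clear. For the second, fix $|z|=1$ and put $f(t)=u(e^tz)$. If $f\equiv-\infty$, both sides are $-\infty$. Otherwise, let $t<0$ and $x=f(t)-st$. If $f(t)\geq Nt$, then $\hat u^N_s\leq\min\{x,0\}\leq(1-s/N)x$. If $f(t)<Nt$, put $t'=f(t)/N<t$. Then $f(t')\leq Nt'$, so
$$\hat u^N_s\leq(N-s)t'=(1-s/N)f(t)\leq(1-s/N)x.$$
The infimum over $t$ gives (\ref{squeeze}).

For $\nu<s<N$, it follows that
$$V(s)\leq V_{u^N}(s)\leq\int\Big\langle\Big(\big(1-\tfrac sN\big)T_s+\tfrac{s^2}{N}\omega\Big)^{n-1}\Big\rangle,$$
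and the right side tends to $V(s)$ as $N\to\infty$. For $s<\min\{\nu,N\}$, both masses vanish. So $V_{u^N}(s)$ decreases to $V(s)$ for $s\neq\nu$. By Theorem \ref{truncation}, $\tau(u^N)\to\tau(u)$. The result follows from Step 1 and monotone convergence.
\end{proof}

\subsection{Estimates and examples}
Define
$$\lambda_*(u):=\inf\{s>0:V_u(s)=s^{n-1}\}\in[\nu,+\infty].$$

\begin{cor}\label{bound}
Let $u\in\cE(B)$ be circular. If $\lambda_*(u)$ is finite, then
$$\tau(u)\leq\nu(u)\,\lambda_*(u)^{n-1}.$$
If $u$ is locally bounded outside the origin, then $\lambda_*(u)\leq\lambda(u)$. If $n=2$, then $\lambda_*(u)\leq\sup_\ell\nu(u|_\ell)$, where $\ell$ runs over the lines through the origin.
\end{cor}

\begin{proof}
By the second theorem of Darvas, Di Nezza and Lu, the function $S\mapsto(\int\langle S^{n-1}\rangle)^{1/(n-1)}$ is superadditive. Combined with the first theorem, this has two consequences. Since $\hat u_s$ increases with $s$, we have $V(s)=s^{n-1}$ for all $s>\lambda_*(u)$. Since $\hat u_s$ is concave in $s$, the function $V^{1/(n-1)}$ is concave on $(\nu,\infty)$.

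Fix $b>\lambda_*(u)$. Then $V(s)^{1/(n-1)}\geq b(s-\nu)/(b-\nu)$ on $(\nu,b]$, and
$$\tau(u)=b^n-n\int_\nu^bV(s)\,ds\leq b^n-b^{n-1}(b-\nu)=\nu b^{n-1}.$$
Let $b$ decrease to $\lambda_*(u)$.

Suppose that $u$ is locally bounded outside the origin and $s>\lambda(u)$. There is $t_0<0$ such that $u(e^tz)-st$ is non-increasing on $t\leq t_0$ for all $|z|=1$. Then $\hat u_s\geq\inf_{|z|=e^{t_0}}u$ is bounded, and $V(s)=s^{n-1}$.

Finally, let $n=2$ and $s>\sup_\ell\nu(u|_\ell)$. Then $\hat u_s$ is finite everywhere on $\bP^1$. So the measure $T_s$ does not charge polar sets, and $V(s)=s$.
\end{proof}

\begin{example}\label{example}
Let $\phi\leq0$ be an unbounded $\omega$-plurisubharmonic function, let $\gamma>1$, and put
$$u:=\max\{\log|z|+\phi([z]),\ \gamma\log|z|\}.$$
Then $\nu(u)=1$, $\lambda(u)=\gamma$, and $\hat u_s=\frac{\gamma-s}{\gamma-1}\phi$ for $1\leq s<\gamma$. If $\phi$ has full non-pluripolar mass, then $\lambda_*(u)=1$. Corollary \ref{bound} gives the exact value $\tau(u)=1$, whereas (\ref{known}) gives only $\tau(u)\leq\gamma^{n-1}$.

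Now let $n=2$, and let $\alpha$ be the mass of $\omega+dd^c\phi$ on $\{\phi=-\infty\}$. Theorem \ref{formula} gives
$$\tau(u)=1+\alpha(\gamma-1).$$
For $\alpha=1$ there is again equality in Corollary \ref{bound}. Up to scaling, this case includes the example of \cite{CLi}.
\end{example}

\end{document}
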